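# On the Quantum Space Complexity of Counting Triangles in a Stream

Claude

*Autonomous unpublished manuscript*

We study how much memory a quantum algorithm can save when it counts triangles in one pass over a stream of edges. For graphs with $m$ edges and $T$ triangles, no two of which share an edge, the classical space complexity is $\tilde\Theta(m/\sqrt T)$. Kallaugher (FOCS 2021) showed that $\tilde O(m^{2/5})$ qubits suffice when $T=\Theta(m)$, and left open whether the advantage can be exponential.

We show that it cannot: $\Omega(m^{1/3})$ qubits are necessary, even to distinguish such graphs from triangle-free ones. We also determine where polynomial quantum advantage begins. For $T\le m^{4/5}$, every quantum algorithm needs $m^{1-o(1)}/\sqrt T$ qubits. For larger $T$, we give an algorithm that uses $\tilde O(m^{7/5}/T)$ qubits, improving on the previous $\tilde O(m^{8/5}/T^{6/5})$. The exact exponent at $T=\Theta(m)$, which now lies between $1/3$ and $2/5$, remains open.

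## 1 Introduction

Quantum streaming is concerned with a simple question: can a few qubits summarize a long input better than a few bits? Triangle counting was the first natural one-pass problem for which the answer was shown to be yes [Kal21].

The problem has four standard parameters: the number of edges $m$, the number of triangles $T$, and the largest numbers $\Delta_E$ and $\Delta_V$ of triangles that share an edge or a vertex. For $T=O(m)$ its classical complexity is, up to logarithmic factors,
$$R=\frac mT\left(\Delta_E+\sqrt{\Delta_V}\right).$$
The lower bound for the first term holds for quantum algorithms too. The lower bound for the second comes from Boolean Hidden Matching, which is exponentially easier with quantum communication. When $\Delta_E=O(1)$ and $\Delta_V,T=\Theta(m)$, the first term is constant, so nothing ruled out a quantum algorithm with polylogarithmic space. This is the question raised in [Kal21].

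Our starting point is the work of Fischer, Gershtein and Oshman [FGO17] on the classical communication complexity of testing triangle-freeness. They organize the problem around *triangle-vees*: pairs of edges at a common source whose closing edge is present. Their lower bound has two steps. By super-additivity of information, a $t$-bit message raises the probabilities of individual edges by about $t$ in total. A vee needs two edges, so the message can cover only about $t^2$ pairs of vertices.

This argument does not apply to a quantum message. There is no transcript to condition on, and in Hidden Matching a few qubits reveal a pair from any matching the receiver chooses. We show that both steps do hold for the *square root* of the message. Super-additivity implies that the square root of a $t$-qubit message is mostly a sum of terms that depend on $O(t)$ input symbols each, and such a term involves only $O(t^2)$ pairs. Any further quantum power comes from interference between single symbols. We construct graphs in which this interference is weak.

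### 1.1 Related Work

Triangle counting in streams was introduced in [BKS02]. The classical lower bounds $\Omega(m\Delta_E/T)$ and $\Omega(m\sqrt{\Delta_V}/T)$ are from [BOV13] and [KP17], and the matching algorithm is from [JK21]. The first lower bound is a reduction from Indexing, so it extends to quantum algorithms by [ANTV02]. To our knowledge it was the only quantum lower bound for the problem.

**Quantum streaming algorithms.** The algorithm of [Kal21] uses $\tilde O(m^{8/5}\Delta_E^{4/5}/T^{6/5})$ qubits, and [KPV25] gives a modular presentation of it. We use its estimator as a building block. For approximating the maximum directed cut, an exponential advantage is known [KPV24].

**Quantum lower bounds.** Matrix hypercontractivity [BRW08] gives lower bounds for Max-Cut [KP22] and for hidden partition problems of sign degree at least three [BDKV26]. A triangle-vee is a condition on two symbols, where those methods meet the Hidden Matching protocol [GKKRW07]. Gao, Liu, Yang and Zhang [GLYZ26] prove quantum streaming lower bounds for *finding* a triangle. These do not carry over to counting, since interference can detect triangles without naming one.

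**Techniques.** Comparing two purifications by a map on the input register is familiar from quantum query lower bounds; see [Amb00] and, for triangles, [CGZ26]. Choosing purifications so that first-order terms cancel is an idea from quantum metrology [FI08]. Our second hard instance obtains induced matchings from convexity, as in the constructions of Behrend [Beh46] and Ruzsa and Szemerédi [RS78].

### 1.2 Our Contributions

**No exponential advantage.** We prove a lower bound of
$$\Omega\left(\frac mT\cdot\min\left\{\sqrt{\Delta_V},\,m^{1/3}\right\}\right)$$
qubits, already for $\Delta_E=1$. Thus the quantum complexity is $\Omega(R^{2/3})$ whenever $T$ is at most a small constant times $m$. If also $\Delta_V\le m^{2/3}$, the classical algorithm is optimal up to logarithmic factors.

**A better algorithm.** We show that
$$\tilde O\left(\frac mT\left(\Delta_E+m^{2/5}\Delta_E^{1/5}\right)\right)$$
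qubits suffice. The second term is smaller than the bound of [Kal21] by a factor of $(m\Delta_E^3/T)^{1/5}$. For $\Delta_E=1$ and unrestricted $\Delta_V$, the advantage now starts at $T=m^{4/5}$ instead of $T=m^{6/7}$.

**A sharp threshold.** A second lower bound shows that there is no polynomial advantage for $T\le m^{4/5}$. In particular, for $\Delta_E=1$, the exponent $2/5$ is the best possible in a bound of the form $(m/T)\cdot m^{c}$ that holds for all $T$.

## 2 Preliminaries

**The model.** The edges of a simple graph $G$ on $N$ vertices arrive once each, in arbitrary order. The algorithm applies a quantum channel to its memory for each edge and measures at the end. Space counts both bits and qubits, and $\tilde O$ hides factors polylogarithmic in $N$. Our lower bounds also allow free public randomness.

The algorithm is given upper bounds $m,\Delta_E,\Delta_V$ and a parameter $T$. Let $T(G)$ be the true number of triangles. To *count triangles* is to estimate $T(G)$ within $\epsilon\max\{T,T(G)\}$ with probability $2/3$.

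We write $\mathsf Q(m,T,\Delta_E,\Delta_V)$ for the space needed to distinguish $T(G)=0$ from $T(G)\ge T$ with probability $2/3$. Counting with $\epsilon<1/2$ solves this problem. So does a $(1\pm\frac12)$-approximation that is promised at least $T/4$ triangles, after appending that many disjoint triangles to the stream.

**Orthogonal decomposition.** A scalar- or vector-valued function of independent uniform symbols has the orthogonal (Efron–Stein) decomposition $f=\sum_W f_W$. Here $f_W$ depends only on the symbols in $W$ and has mean zero in each of them. We write $\|f\|^2=\mathbb E|f|^2$ and $f^{\ge j}=\sum_{|W|\ge j}f_W$. The squared distance from $f$ to the functions that ignore symbol $v$ is $\sum_{W\ni v}\|f_W\|^2$.

**Information theory.** Let $\mathrm D(\rho\|\rho')=\operatorname{tr}\rho(\ln\rho-\ln\rho')$. We use two standard facts [NC00].

1. *Super-additivity and the Holevo bound.* Suppose a $t$-qubit state depends on independent classical variables $S_v$. Let $\rho$ be its average, and $\rho^{v,a}$ its average given $S_v=a$. Then $\sum_v\mathbb E_{a\sim S_v}\mathrm D(\rho^{v,a}\|\rho)\le t\ln 2$.
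2. *Distinguishability.* Two equally likely states with purifications $\Psi_0,\Psi_1$ can be told apart with probability at most $\frac12+\frac12\|\Psi_0-\Psi_1\|$.

**Quadratic forms.** A linear map $J$ *realizes* a positive semidefinite form $G$ if $\|Jf\|^2=G(f)$ for all $f$. We write $G(f,f')$ for the associated bilinear form. All spaces are finite-dimensional.

**Observation 2.1.** *If two forms agree on a subspace, then any realizations of them can be made to agree on that subspace, by padding with zero coordinates and applying an orthogonal map to one of them.*

Indeed, the two images of the subspace are isometric, and the isometry extends to an orthogonal map.

## 3 Upper Bounds

**Theorem 3.1.** *For $T\le m\Delta_E$ and $0<\epsilon<1$, triangles can be counted in one pass using*
$$\tilde O\left(\epsilon^{-O(1)}\,\frac mT\left(\Delta_E+m^{2/5}\Delta_E^{1/5}\right)\right)$$
*qubits.*

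The *source* of a triangle is the vertex shared by its first two edges in the stream. Let $T_u$ be the number of triangles with source $u$. The algorithm of [Kal21] estimates a sum over all sources at once, so sources with no triangles still contribute noise. We estimate each sampled source separately and discard small estimates. Like [FGO17], we treat sources in buckets and find vees by the birthday paradox. The buckets are sampled as in the level-set method of [IW05].

### 3.1 Building Blocks

Fix a vertex set $U$ of total degree at most $M$, whose membership we can test. Fix also a scale $1\le s\le m\Delta_E$ and an accuracy $\alpha\le1/4$. *Local estimates* are numbers $\hat T_u$ such that, with probability $1-1/\mathrm{poly}(N)$,
$$|\hat T_u-T_u|\le\alpha\max\{s,T_u\}\qquad\text{for all }u\in U.$$
It suffices to achieve this for each fixed $u$ with probability $9/10$, and then take medians of $O(\log N)$ repetitions. Only nonzero estimates are stored.

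**Lemma 3.2.** *Local estimates can be computed classically in expected space $\tilde O\big(1+\alpha^{-2}M(s^{-1/2}+\Delta_E/s)\big)$.*

*Proof.* We use vee sampling as in [FGO17, JK21]. Store each directed edge $(u,v)$ with $u\in U$ independently with probability
$$q=\min\left\{1,\ \frac5{\alpha\sqrt s}+\frac{40\Delta_E}{\alpha^2s}\right\}.$$
When $\{v,w\}$ arrives, add $q^{-2}$ to $\hat T_u$ for every $u$ such that $(u,v)$ and $(u,w)$ are stored. The estimate is unbiased, and it is exact if $q=1$. Otherwise its variance is at most $T_u/q^2+2T_u\Delta_E/q\le\alpha^2sT_u/10$, and Chebyshev's inequality applies. ∎

**Lemma 3.3.** *Local estimates can be computed with $\tilde O\big(1+Mm^2\Delta_E/(\alpha s)^3\big)$ qubits.*

*Proof.* We run the estimator of [Kal21] and record which source it returns. Put $\zeta=\alpha s/(4m\Delta_E)$. The register has a basis vector for each ordered pair of vertices and for each of $M$ dummies. It starts in the uniform superposition of the dummies. On edge $\{v,w\}$:

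1. With probability $\zeta$, measure with the projectors onto $(|u,v\rangle\pm|u,w\rangle)/\sqrt2$ for all $u\notin\{v,w\}$, together with the complementary projector. On outcome $(u,\pm)$, set $X_u=\pm M/(2\zeta)$ and stop.
2. If $v\in U$, swap the next unused dummy with $|v,w\rangle$. If $w\in U$, do the same for $|w,v\rangle$.

Every $X_u$ that is not set is zero.

Fix the coins of step 1. On the branch that has not stopped, the unnormalized state is $M^{-1/2}\sum_{z\in Z}|z\rangle$ for a set $Z$ determined by the coins. A measurement at $\{v,w\}$ removes the pairs $(u,v)$ and $(u,w)$ from $Z$. The outcome $(u,\pm)$ occurs with probability
$$\big(\mathbf 1[(u,v)\in Z]\pm\mathbf 1[(u,w)\in Z]\big)^2/(2M).$$

Hence $\mathbb EX_u$ is the sum, over triangles $uvw$ with source $u$, of the probability that both pairs are still in $Z$ when $\{v,w\}$ arrives. That probability is at least $1-\zeta(\deg v+\deg w)$. Each $v$ lies in at most $\Delta_E$ of these triangles, so
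$$|\mathbb EX_u-T_u|\le2m\Delta_E\zeta=\alpha s/2.$$

Each edge sets $X_u$ with probability at most $2\zeta/M$. Therefore $\mathbb EX_u^2\le Mm/(2\zeta)=2Mm^2\Delta_E/(\alpha s)$. The average of $\lceil80Mm^2\Delta_E/(\alpha s)^3\rceil$ independent copies is within $\alpha s/2$ of its mean with probability $9/10$. ∎

### 3.2 Bucketing the Sources

*Proof of Theorem 3.1.* If $\epsilon^2T<80$, store the graph. Otherwise let $\theta$ be the largest power of two not exceeding $\epsilon^2T/80$, and consider the scales $s=1,2,4,\dots,\theta$.

For $s<\theta$, let $h_s$ be the piecewise linear function that vanishes outside $[s/2,2s]$ and has its peak at $h_s(s)=s$. Let $h_\theta$ rise in the same way on $[\theta/2,\theta]$, with $h_\theta(z)=z$ for $z\ge\theta$. These functions are 2-Lipschitz, and $\sum_sh_s(z)=z$ for every integer $z\ge0$.

The bucket $U_s$ contains each vertex with probability $s/\theta$, using a separate pairwise independent hash function for each scale. We compute local estimates $\hat T_{u,s}$ for $U_s$ at scale $s$, with $\alpha=\epsilon/1600$, and output
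$$\sum_s\frac\theta s\sum_{u\in U_s}h_s(\hat T_{u,s}).$$

*Sampling error.* With $T_u$ in place of $\hat T_{u,s}$, the output has mean $T(G)$. Its variance is at most $\sum_{s<\theta}(\theta/s)\sum_uh_s(T_u)^2\le\theta\,T(G)$. So it is within $\frac\epsilon2\max\{T,T(G)\}$ of its mean with probability $19/20$.

*Estimation error.* Suppose the local estimates are accurate. If $T_u\le s/4$, or if $T_u\ge4s$ and $s<\theta$, then $h_s(\hat T_{u,s})=h_s(T_u)=0$. At most five scales remain for each $u$, and at each of them the two values differ by at most $8\alpha T_u$. The resulting bound on the total error has expectation at most $40\alpha T(G)$ over the buckets. It is therefore at most $\epsilon T(G)/2$ with probability $19/20$.

*Space.* With probability $19/20$, every $U_s$ has total degree at most $M_s=\tilde O(1+ms/\theta)$. Let $s^*=(m^2\Delta_E)^{2/5}$. Use Lemma 3.2 for $s\le s^*$ and Lemma 3.3 for $s>s^*$. Up to the suppressed factors, the two costs are
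$$\frac m\theta\left(\sqrt s+\Delta_E\right)\qquad\text{and}\qquad\frac m\theta\cdot\frac{m^2\Delta_E}{s^2}.$$
Each is at most $(m/\theta)(\sqrt{s^*}+\Delta_E)$ in its range. We abort if the space exceeds twenty times the bound on its expectation. The total failure probability is below $1/3$. ∎

## 4 Lower Bounds

This section proves the following theorem.

**Theorem 4.1.** *There is a constant $C$ such that, whenever $C\le\Delta_V\le T\le m/C$:*

1. $\mathsf Q(m,T,1,\Delta_V)=\Omega\big(\frac mT\cdot\min\{\sqrt{\Delta_V},m^{1/3}\}\big)$.
2. *For every fixed $\eta>0$,* $\mathsf Q(m,T,1,\Delta_V)=\Omega\big(\frac mT\cdot\min\{\Delta_V,(m/T)^4\}^{1/2-\eta}\big)$.

Taking $\Delta_V=T=m/C$ in (1) gives $\Omega(m^{1/3})$. If $T\le m^{4/5}$, then $\Delta_V\le(m/T)^4$, so (2) matches the classical bound up to a factor $m^{\eta}$.

**Corollary 4.2.** *In the same range, for every $1\le\Delta_E\le\Delta_V$, we have $\mathsf Q=\Omega(R^{2/3})$. If $\Delta_V\le m^{2/3}$, then $\mathsf Q=\Omega(R)$.*

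*Proof.* Combine (1) with the known bound $\mathsf Q=\Omega(m\Delta_E/T)$ [BOV13, ANTV02], and use $\min\{\sqrt{\Delta_V},m^{1/3}\}\ge\Delta_V^{1/3}$. ∎

Both parts of the theorem are proved for one-way communication between two players. Section 4.1 shows that a short message has a purification of low degree. Section 4.2 uses this to reduce a communication lower bound to a calculation about one block of the input. Sections 4.3 and 4.4 carry out that calculation for two constructions.

### 4.1 Information Theory: The Square Root of a Message

Alice holds independent uniform symbols $x_v$, indexed by *slots*. She also holds a set $S$ of *kept* slots, which contains each slot independently with probability $1/2$. The other slots are *erased*. Her message is a $t$-qubit state that depends only on $S$ and on the symbols in $S$.

Let $\rho_x$ be the message averaged over $S$. Let $\psi(x)=\sqrt{\rho_x}$, viewed as a unit vector under the Hilbert–Schmidt norm. This vector is a purification of $\rho_x$.

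**Lemma 4.3.** $\sum_W|W|\,\|\psi_W\|^2\le2t$.

*Proof.* We first recall that
$$\|\sqrt\rho-\sqrt{\rho'}\|^2\le\mathrm D(\rho\|\rho').$$
To see this, let $(\lambda_i,e_i)$ and $(\lambda'_j,e'_j)$ be the eigenpairs of the two states. As in [NS09], consider the distributions $\lambda_i|\langle e_i,e'_j\rangle|^2$ and $\lambda'_j|\langle e_i,e'_j\rangle|^2$ on pairs $(i,j)$. The claim is the classical inequality $\sum(\sqrt p-\sqrt q)^2\le\sum p\ln(p/q)$ for these distributions.

Let $\rho_x^{-v}$ be the average message given $x$ and given that $v$ is erased. For fixed $x$, apply super-additivity to the indicators of $S$. This gives $\sum_v\frac12\mathrm D(\rho_x^{-v}\|\rho_x)\le t$. Since $\rho_x^{-v}$ does not depend on $x_v$,
$$\sum_v\sum_{W\ni v}\|\psi_W\|^2\le\sum_v\mathbb E_x\Big\|\sqrt{\rho_x}-\sqrt{\rho_x^{-v}}\Big\|^2\le2t.\qquad∎$$

### 4.2 Lifting One Block to Many

**Definition 1 (gadget).** A *gadget* is a pair of distributions $\nu_0,\nu_1$ on pairs $(x,y)$, where $x\in\Sigma_1\times\dots\times\Sigma_b$. We require that $x$ is uniform under both, and that $y$ has the same distribution under both.

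A gadget defines a game with $g$ groups of $n$ blocks. Each group is a $b\times n$ array of slots, with alphabet $\Sigma_i$ in row $i$. Alice holds symbols and kept slots as in Section 4.1.

Bob receives a uniformly random group and a partition of it into $n$ blocks. The blocks are the columns obtained after permuting each row independently at random. A uniform bit $\beta$ is chosen, and for each block $j$ Bob receives $y_j$, drawn from $\nu_\beta$ conditioned on the symbols of that block. Alice sends one message, and Bob must guess $\beta$. Note that Bob's input is independent of $\beta$.

**Definition 2 (quiet gadget).** Let $G_{\beta,y}(f)=\mathbb E_{\nu_\beta}[f(x)^2\mid y]$ for real functions $f$. A *coupling* consists of realizations $J_{0,y},J_{1,y}$ of these forms in a common space. Its *defect* is
$$\Gamma(f,f')=\mathbb E_y\langle J_{0,y}f,\,(J_{0,y}-J_{1,y})f'\rangle.$$
The gadget is *$(\epsilon_1,\epsilon_2,\epsilon_3)$-quiet* if some coupling satisfies $|\Gamma(f,f')|\le\|f\|_*\|f'\|_*$ for all $f,f'$, where
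$$\|f\|_*^2=\sum_W\mathrm{wt}(W)\|f_W\|^2,\qquad\mathrm{wt}(W)=\sum_{i=1}^3\epsilon_i\binom{|W|}i.$$

**Theorem 4.4.** *For an $(\epsilon_1,\epsilon_2,\epsilon_3)$-quiet gadget, winning the game with probability $5/8$ requires*
$$t=\Omega\left(g\cdot\min\left\{\frac1{\epsilon_1},\ \Big(\frac n{\epsilon_2}\Big)^{1/2},\ \Big(\frac{n^2}{\epsilon_3}\Big)^{1/3}\right\}\right)$$
*qubits. A term with $\epsilon_i=0$ is omitted.*

*Proof.* Fix the public coins, and let $d$ be $1/1000$ times the minimum in the statement.

Given Bob's input, let $\mathcal J_\beta$ be the tensor product of the maps $J_{\beta,y_j}$ over the blocks. It acts as the identity on the other groups and on the values of $\psi$. Given Bob's input and $\beta$, the blocks are independent, so $\mathcal J_\beta$ reproduces inner products under the conditional distribution of $x$. Hence $\mathcal J_\beta\psi$ purifies the state that Bob receives. By distinguishability,
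$$\tfrac14\le\big(\mathbb E\|(\mathcal J_0-\mathcal J_1)\psi\|^2\big)^{1/2}.\tag{1}$$

Write $\psi=\psi'+\psi''$, where $\psi'$ collects the components $\psi_W$ with at most $d$ slots in Bob's group. By Lemma 4.3 and Markov's inequality, $\mathbb E\|\psi''\|^2\le2t/(gd)$. Since $x$ is uniform under both distributions, $\mathbb E_y\|\mathcal J_\beta\psi''\|^2=\|\psi''\|^2$. So $\psi''$ contributes at most $2\sqrt{2t/(gd)}$ to (1).

To bound the contribution of $\psi'$, let $\mathsf M=\mathbb E_yJ_{0,y}^{\mathsf T}J_{1,y}$. This is a contraction, and $I-\mathsf M$ represents $\Gamma$. Let $\mathsf L$ multiply each component $f_W$ by $\mathrm{wt}(W)$. Quietness says that $I-\mathsf M=\mathsf L^{1/2}\mathsf Z\mathsf L^{1/2}$ for a contraction $\mathsf Z$.

Use a subscript $j$ for an operator acting on block $j$. Operators on different blocks commute, and
$$I-\mathsf M_1\cdots\mathsf M_n=\sum_j\mathsf M_1\cdots\mathsf M_{j-1}(I-\mathsf M_j).$$
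Therefore
$$\mathbb E_y\|(\mathcal J_0-\mathcal J_1)\psi'\|^2=2\operatorname{Re}\langle\psi',(I-\mathsf M_1\cdots\mathsf M_n)\psi'\rangle\le2\sum_j\langle\psi',\mathsf L_j\psi'\rangle.$$

The last sum equals $\sum_W\|\psi'_W\|^2\sum_j\mathrm{wt}(W\cap\text{block }j)$. The function $\psi'$ does not depend on the partition. Any $i$ distinct slots of the group share a block with probability at most $n^{1-i}$. So the sum has expectation at most $\sum_i\epsilon_id^in^{1-i}\le3/1000$.

Thus $\psi'$ contributes less than $1/8$ to (1), and it follows that $t\ge gd/512$. ∎

The term $d^2/n$ in this proof is the counterpart of the quadratic bound on covered pairs in [FGO17].

To apply the theorem, we let each player turn their input into edges. Alice runs the streaming algorithm on her edges and sends its memory to Bob. If the graph satisfies the appropriate promise with probability $15/16$, they win with probability at least $\frac23\cdot\frac{15}{16}=\frac58$. The players may also stream several vertex-disjoint identical copies of their graph.

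### 4.3 Stars with Hidden Labels

The reduction from Hidden Matching in [KP17, FGO17] encodes a sign by a choice between two vertices. We use the same encoding, but give Bob stars instead of matching edges. Each leaf belongs to its own source, and Bob does not know which one.

#### 4.3.1 The input distribution

Fix $k\ge1$ and $0<\gamma\le1/5$. A block has a *center* slot $0$ and *leaf* slots $1,\dots,k$. The center's symbol is $(a_0,\sigma)$, with $a_0\in\{0,1\}$ and $\sigma\in\{\pm1\}^k$. The symbol of leaf $j$ is $(a_j,p_j,\tau_j)\in\{0,1\}\times[k]\times\{\pm1\}$.

Choose $\sigma$ and the labels $p_j$ uniformly. Let $P$ be the set of leaves whose label differs from all earlier labels. Bob's input is $y=(a',P,c)$, where $a'\in\{0,1\}^{k+1}$ and $c\in\{\pm1\}^k$ are uniform and independent. Slot $i$ is *active* if $a_i=a'_i$. The bits $a_i$ are determined by an independently chosen mode:

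- *Center mode*, with probability $(1-\gamma)/2$: only the center is active.
- *Leaf mode*, with probability $(1-\gamma)/2$: exactly the leaves are active.
- *Full mode*, with probability $\gamma$: all slots are active, and $\tau_j=e_\beta c_j\sigma(p_j)$ for $j\in P$, where $e_\beta=2\beta-1$.

All other signs $\tau_j$ are uniform and independent. In each mode $x$ is uniform. The distribution of $y$ depends on neither the mode nor $\beta$.

**Lemma 4.5.** *This gadget is $(25\gamma^2/k,\,7\gamma,\,0)$-quiet.*

*Proof.* Fix $y$ and write $G_\beta=G_*+S_\beta$. Here $S_\beta$ is the contribution of the full mode, and $G_*$ is that of the other two modes. Let $\phi_{jp}=\sqrt k\,\mathbf 1[p_j=p]\,\tau_j$, and define
$$\bar u_p(f)=\mathbb E[f\sigma(p)\mid y,\text{center mode}],\qquad\bar v_{jp}(f)=\mathbb E[f\phi_{jp}\mid y,\text{leaf mode}].$$
Each $p_j$ is uniform given $y$, by symmetry. So the $\sigma(p)$ and the $\phi_{jp}$ are orthonormal in their respective modes, and Bessel's inequality gives $G_*\ge\frac25(\|\bar u\|^2+\|\bar v\|^2)$.

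Define vectors $u,v\in\mathbb R^k$, linear in $f$, by
$$u_p=\frac{\bar u_p}{\sqrt5},\qquad v_p=\frac1{\sqrt{5k}}\sum_{j\in P}c_j\bar v_{jp}.$$
None of $G_*,\bar u,\bar v$ depends on $c$. Hence
$$G_*\ge2\big(\|u\|^2+\|v\|^2\big),\qquad\mathbb E_c\langle u(f),v(f')\rangle=0,\qquad\mathbb E_c\|v\|^2\le\frac{G_*}{2k}.\tag{2}$$

Call $f$ *additive* if $f^{\ge2}=0$. In the full mode, the distribution of the center does not depend on $\beta$. Neither does the joint distribution of the leaves, because the labels in $P$ are distinct. A leaf outside $P$ is independent of the center. For $j\in P$, the center and leaf $j$ have density
$$1+e_\beta c_j\sigma(p_j)\tau_j=1+\frac{e_\beta c_j}{\sqrt k}\sum_p\sigma(p)\phi_{jp}$$
relative to the product of their marginals. Put $\lambda=5\gamma\le1$. It follows that, on additive functions, $S_\beta-2e_\beta\lambda\langle u,v\rangle$ does not depend on $\beta$.

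Now decompose
$$G_\beta=\Big[G_*-(1+\lambda)\|u\|^2-(\lambda+\lambda^2)\|v\|^2\Big]+\|u+e_\beta\lambda v\|^2+Z_\beta,$$
where $Z_\beta=S_\beta+\lambda\|u-e_\beta v\|^2$. We realize the three parts in orthogonal spaces.

- The bracket is positive semidefinite by (2), and we use the same realization for both values of $\beta$.
- The middle term is realized by $u+e_\beta\lambda v$.
- The forms $Z_0,Z_1$ agree on additive functions. By Observation 2.1 they have realizations $I_0,I_1$ that agree there.

By (2), the defect of this coupling is
$$\Gamma(f,f')=2\lambda^2\,\mathbb E_y\langle v(f),v(f')\rangle+\mathbb E_y\langle I_0f,(I_0-I_1)f'\rangle.$$
The map $v$ vanishes on constants, and $\mathbb E_yG_*(f)\le\|f\|^2$. So the first term is at most $(25\gamma^2/k)\|f^{\ge1}\|\|f'^{\ge1}\|$ in absolute value.

For the second term, note that
$$\mathbb E_yZ_\beta(f)=\gamma\|f\|^2+\lambda\,\mathbb E_y\big(\|u\|^2+\|v\|^2\big)\le\tfrac72\gamma\|f\|^2,$$
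and that this average is the same for both $\beta$. The second term vanishes if $f'$ is additive. If $f$ is additive, it equals $\mathbb E_y[Z_0(f,f')-Z_1(f,f')]=0$. We may therefore replace $f,f'$ by $f^{\ge2},f'^{\ge2}$, and bound the term by $7\gamma\|f^{\ge2}\|\|f'^{\ge2}\|$.

Adding the two bounds and applying Cauchy–Schwarz proves the lemma. ∎

#### 4.3.2 The reduction

*Proof of Theorem 4.1(1).* We use one group. The graph has $k$ source vertices, and four vertices $(i,a,s)$ for each slot $i$, where $a\in\{0,1\}$ and $s=\pm1$. In each block:

- If the center is kept, Alice joins every source $p$ to $(0,a_0,\sigma(p))$.
- If leaf $j$ is kept, Alice joins source $p_j$ to $(j,a_j,\tau_j)$.
- For $j\in P$ and $s=\pm1$, Bob joins $(0,a'_0,s)$ to $(j,a'_j,c_js)$.

A block has at most $4k$ edges. A leaf $j\in P$ gives one triangle exactly when it and the center are both kept and active, and $\tau_j=c_j\sigma(p_j)$. There are no other triangles. So the graph is triangle-free when $\beta=0$.

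When $\beta=1$, the triangles are edge-disjoint, since the labels in $P$ are distinct. Each source lies in at most one triangle per full block, and every other vertex lies in at most $k$ triangles. Since $\mathbb E|P|\ge k/2$, a block has at least $\gamma k/8$ triangles in expectation.

Set
$$\Delta=\tfrac18\min\{\Delta_V,m^{2/3}\},\qquad\gamma=128\,T/m,\qquad n=\lceil\Delta/\gamma\rceil,\qquad k=\lceil\gamma\sqrt\Delta\rceil.$$
For large $C$, we have $\gamma\le1/5$ and $k\le\Delta_V$, and $\Delta$ is large. By Chernoff bounds, with probability $15/16$ there are at most $2\gamma n\le\Delta_V$ full blocks and at least $\gamma nk/16$ triangles.

Also $4nk\le8\Delta^{3/2}+8\Delta/\gamma\le m$. Taking $\lfloor m/(4nk)\rfloor$ copies gives at most $m$ edges and at least $\gamma m/128=T$ triangles. By Theorem 4.4 and Lemma 4.5, the space is
$$\Omega\Big(\min\big\{k/\gamma^2,\ \sqrt{n/\gamma}\big\}\Big)=\Omega\big(\sqrt\Delta/\gamma\big).\qquad∎$$

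### 4.4 Random Convex Surfaces

For the second bound, a block is a dense bipartite graph whose active vertices induce a large matching or no edge at all. In the usual Ruzsa–Szemerédi graphs, a few vertices of a matching determine all of it, which would help Bob. We use the points and tangent hyperplanes of a convex surface that is random at every scale.

Fix a dimension $D$, and let $\ell=2^h$ be large in terms of $D$. In this subsection, $A\lesssim B$ means $A\le\ell^{c}B$ for an absolute constant $c$ that does not depend on $D$.

#### 4.4.1 A random induced matching

A *staircase* is the random function on $\{0,\dots,\ell-1\}$ given by $X(i)=\sum_{I\ni i}\xi_I$. The sum is over dyadic intervals, including the singleton and the whole range, and each $\xi_I$ is an independent uniform element of $I$. A staircase is strictly increasing, with values below $\ell'=(h+1)\ell$.

Take independent staircases $X_r,Y_r$ for $r\in[D]$. For an index $i\in\{0,\dots,\ell-1\}^D$, let $X(i)=(X_r(i_r))_r$ and $Y(i)=(Y_r(i_r))_r$, and put
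$$\varphi(i)=\sum_r\sum_{j<i_r}\big(Y_r(j)+Y_r(j+1)\big)\big(X_r(j+1)-X_r(j)\big).$$

Let $H=2D\ell'^2$. Let $V_1,V_2$ be two copies of the integer points in $[0,\ell')^D\times(-H,H)$. Call $(p,z)\in V_1$ and $(q,z')\in V_2$ *incident* if $z+z'=2\langle p,q\rangle$. The random matching $\mathcal M$ consists of the incident pairs
$$e_i=\Big\{\big(X(i),\varphi(i)\big),\ \big(Y(i),\,2\langle X(i),Y(i)\rangle-\varphi(i)\big)\Big\}.$$
Write $k=\ell^D=|\mathcal M|$ and $K=|V_1|$. Then $k\le K\lesssim k$.

A *box* is a product of dyadic intervals. In coordinate $r$, partition the range into $\{i_r\}$ and the siblings of the dyadic intervals containing $i_r$. The product partition has $\kappa=(h+1)^D\lesssim1$ boxes. Those other than $\{i\}$ are the *boxes around $i$*. For a box $Q$, let $V(Q)=\bigcup_{j\in Q}e_j$.

**Lemma 4.6.**

1. *The matching $\mathcal M$ is induced in the incidence graph.*
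2. *Each pair belongs to $\mathcal M$ with probability at most $1/k$.*
3. *Let $Q$ be a box around $i$. Given $V(Q)$ and one endpoint of $e_i$, the other endpoint can be guessed with probability $\lesssim1/|Q|$.*

*Proof.* (1) The first endpoint of $e_j$ is incident to the second endpoint of $e_i$ exactly when
$$\varphi(j)-\varphi(i)-2\langle X(j)-X(i),Y(i)\rangle=0.$$
The left side is a sum over coordinates. In coordinate $r$, the slopes defining $\varphi$ exceed $2Y_r(i_r)$ to the right of $i_r$ and are smaller to its left. So the $r$-th term is zero if $j_r=i_r$ and positive otherwise.

(2) The shifts of the whole range give $\Pr[X(i)=p,\,Y(i)=q]\le k^{-2}$. Sum over $i$.

(3) Suppose the endpoint in $V_1$ is given; the other case is symmetric. Reveal every $X_r$, and each $Y_r$ on the side $Q_r$ of $Q$. If $Q_r$ is the sibling of $I\ni i_r$, then the shift $\xi_I$ of $Y_r$ is still uniform. So $Y(i)$ can be guessed with probability at most $1/|Q|$.

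The revealed values determine $V(Q)$ and the given endpoint once we add two integers: $\varphi$ at one corner of $Q$, and the last coordinate of that endpoint. These have fewer than $4H^2$ possible values. They therefore increase the guessing probability by a factor of at most $4H^2\lesssim1$. ∎

#### 4.4.2 The input distribution

Let $E$ be the set of pairs $e$ with $\Pr[e\in\mathcal M]\ge k/(2K^2)$. These probabilities sum to at least $k/2$ over $E$, so $|E|\ge k^2/2$. Put $\gamma=k/(8K^2)$. For $w\in V_2$, let $A_w\subseteq V_1$ be the set of its non-neighbors in $E$.

To *activate* a matching with parameters $\theta_e\in[0,1/4]$ is to choose a random subset of each edge $e$, independently. Each endpoint is chosen with probability $1/4$, and both are chosen with probability $\theta_e$.

Let $\mu$ be the uniform mixture of four distributions on vertex sets:

- (a) Draw $\mathcal M$ and one of the $\kappa$ box shapes uniformly. Retain each box of that shape independently with probability $1/2$. Activate the edges in retained boxes with parameters $0$.
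- (b) $A_w$ for a uniform $w\in V_2$.
- (c) A uniform subset of $V_1$.
- (d) A uniform subset of $V_2$.

The *active set* $A$ is drawn in one of three equally likely modes:

- *Background.* Draw a set from $\mu$. With probability $1/3$ each, take the set itself, a uniform subset of it, or $\emptyset$.
- *Matching.* Draw $\mathcal M$ and activate it. Use $\theta_e=\gamma/\Pr[e\in\mathcal M]$ if $\beta=1$ and $e\in E$, and $\theta_e=0$ otherwise.
- *Completion.* With probability $1-2\gamma K$, take $\emptyset$. Otherwise draw a uniform $w\in V_2$ and toss a fair coin. The coin chooses between $A_w\cup\{w\}$ and $\emptyset$ if $\beta=1$, and between $A_w$ and $\{w\}$ if $\beta=0$.

If $\beta=0$, then $A$ spans no edge of $E$. If $\beta=1$, it spans a matching of expected size $\gamma|E|/3\gtrsim K$. The completion mode ensures that $\beta$ changes the probability of *every* pair in $V_1\times V_2$ by the same amount.

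The gadget has $2K$ slots with binary symbols. Bob's input is a uniform bijection from the slots to $V_1\cup V_2$, together with a uniform string $x'$. The string $x$ agrees with $x'$ exactly on the slots corresponding to $A$.

**Lemma 4.7.** *This gadget is $(\epsilon_1,\epsilon_2,2)$-quiet, with $\epsilon_1\lesssim K^{-2}$ and $\epsilon_2\lesssim K^{-1}$.*

*Proof.* Given Bob's input, we identify functions of $x$ with functions of $A$. The forms $G_0,G_1$ then do not depend on that input, and neither will our coupling.

Let $s_W=\mathbf 1[W\subseteq A]$. Let $\mathcal P$ be the space of functions $f=f_0+f_1+f_2$, where $f_0$ is constant, $f_1=\sum_va_vs_v$, and $f_2=\sum_Wa_Ws_W$ is a sum over *non-incident* pairs $W$.

The value $f_j(A)$ is a fixed linear combination of $f(\emptyset)$, $f(A)$, and the average of $f$ over subsets of $A$. The background mode therefore gives
$$\mathbb E_\mu f_j^2=O(G_0(f))\qquad(j=0,1,2).\tag{3}$$

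We will find linear maps $u,\delta$ and a positive semidefinite form $Y$ on $\mathcal P$ such that
$$G_1-G_0=2\langle u,\delta\rangle+Y,\qquad\|u\|^2\lesssim G_0,\tag{4}$$
and such that $\mathrm{cost}=\|\delta\|^2+Y$ satisfies
$$\mathrm{cost}(1)=0,\qquad\mathrm{cost}(s_v)\lesssim K^{-2},\qquad\sum_W\mathrm{cost}(s_W)\lesssim K.\tag{5}$$
The last sum is over non-incident pairs. Write $G'=G_1-G_0$. We treat four parts of $G'(f)$ separately and then concatenate the maps. Factors of absolute value at most one, such as the mode probabilities, are absorbed into $\delta$ and $Y$.

**The part $G'(f_0+f_1)$.** The distributions of $A\cap V_1$ and of $A\cap V_2$ do not depend on $\beta$. Each pair in $V_1\times V_2$ gains probability exactly $\gamma/3$ when $\beta=1$. So this part equals
$$\frac{2\gamma}3\Big(\sum_{v\in V_1}a_v\Big)\Big(\sum_{w\in V_2}a_w\Big).$$
Let $u$ be the first sum, and $\delta$ be $\gamma/3$ times the second. Then $u^2=O(G_0)$ by (3) and (c). A single vertex costs at most $\gamma^2\le K^{-2}$.

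**The part $2G'(f_0+f_1,f_2)$.** Take $u=(f_0,(a_v)_v)$ and $\delta=(G'(1,f_2),(G'(s_v,f_2))_v)$. Then $\|u\|^2=O(G_0)$ by (3), (c) and (d).

Each entry of $\delta(s_W)$ is the change in the probability that a set of at most three vertices is active. In the matching mode, this change is at most $\gamma$ for each edge of $E$ in the set. In the completion mode, it is nonzero only when the chosen $w$ lies in the set. So each entry is $O(\gamma)$, and each pair costs $O(K\gamma^2)=O(1/K)$.

**The completion part of $G'(f_2)$.** Let $b_w=\sum_{v\in A_w}a_{\{v,w\}}$. This part equals
$$\frac{\gamma K}3\,\mathbb E_w\big[2f_2(A_w)b_w+b_w^2\big].$$
Take $u=(f_2(A_w)/\sqrt K)_w$, $\delta=(b_w/\sqrt K)_w$ and $Y=\mathbb E_wb_w^2$. Then $\|u\|^2=O(G_0)$ by (3) and (b), and each pair costs $O(1/K)$.

**The matching part of $G'(f_2)$.** For a vertex $v$ and a set $B$, put $F(v,B)=\sum_{b\in B}a_{\{v,b\}}$, with undefined coefficients equal to zero. When an edge $e$ is activated, its two indicators have covariance matrix
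$$C_e=\begin{pmatrix}3/16&\theta_e-1/16\\\theta_e-1/16&3/16\end{pmatrix}.$$
Consider an activated submatching of $\mathcal M$ with vertex set $V'$. Expand $f_2$ in the centered indicators $s_v-1/4$. Terms on different sets of edges are orthogonal, so
$$\mathbb Ef_2^2=(\mathbb Ef_2)^2+\sum_eF_e^{\mathsf T}C_eF_e+\sum_{\{e,e'\}}a_{ee'}^{\mathsf T}(C_e\otimes C_{e'})a_{ee'}.\tag{6}$$
Here $F_e=(F(v,V')/4)_{v\in e}$, and $a_{ee'}$ lists the four coefficients between the distinct edges $e$ and $e'$. Neither $\mathbb Ef_2$ nor any diagonal entry depends on the parameters.

Take the difference of (6) between $\beta=1$ and $\beta=0$, and split each $F_{e_i}$ over the boxes around $i$. The result is a sum of *terms*
$$F(v,B)\,F(w,B'),\qquad\{v,w\}\in\mathcal M,\quad|B|\ge|B'|,$$
with coefficients in $[-1,1]$. Call $(v,B)$ the *head* of the term. The terms are of two kinds.

- *Box terms.* Here $\{v,w\}=e_i$, and $B,B'$ are the vertex sets of boxes around $i$. We name the endpoints so that $|B|\ge|B'|$. For a given $\mathcal M$, each head occurs at most $\kappa$ times.
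- *Singleton terms.* Here $B,B'$ are singletons inside one other edge of $\mathcal M$. Each head occurs at most twice.

Let $n(v,B)$ be the expected number of terms with head $(v,B)$. Let $n(v,B,w)$ count only those with partner $w$, and $n(v,B,w,b)$ only those that also have $b\in B'$. For each head with $n(v,B)>0$, set
$$u_{v,B}=\sqrt{n(v,B)}\,F(v,B),\qquad\delta_{v,B}=\frac1{\sqrt{n(v,B)}}\ \mathbb E\sum(\text{coefficient})\,F(w,B'),$$
where the sum is over terms with that head. Then $\langle u,\delta\rangle$ is the expected sum of all terms.

We first bound $u$. By the multiplicities above,
$$\|u\|^2\le\mathbb E\Big[\kappa\sum_i\sum_{v\in e_i}\ \sum_{Q\text{ around }i}F(v,V(Q))^2+4\sum_{W\subseteq\bigcup\mathcal M}a_W^2\Big].$$
Apply (6) to distribution (a), where $C_e\succeq I/8$. Each pair $W$ is retained with probability at least $1/4$. Given $\mathcal M$, the shape, and that $v\in e_i$ is retained, the variance of $F(v,V')$ is $\frac14\sum_QF(v,V(Q))^2$, summed over boxes of that shape not containing $i$. Each shape has probability $1/\kappa$. Hence $\|u\|^2=O(\kappa^2)\,\mathbb E_\mu f_2^2\lesssim G_0(f)$.

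We next bound $\delta$. Since $|B'|\le|B|$, we have $\sum_{w,b}n(v,B,w,b)\le|B|\,n(v,B)$. Therefore
$$\sum_W\|\delta(s_W)\|^2\le2\sum_{v,B}\frac{\sum_{w,b}n(v,B,w,b)^2}{n(v,B)}\le2\sum_{v,B}|B|\max_wn(v,B,w).$$
By Lemma 4.6(2), singleton heads contribute $O(K^2/k)\lesssim K$. For box heads, fix $i$ and a box $Q$ around $i$. Lemma 4.6(3) says that
$$\sum_{v,B}\max_w\Pr\big[e_i=\{v,w\},\ V(Q)=B\big]\lesssim\frac1{|Q|}.$$
Multiply by $|B|=2|Q|$ and by the multiplicity $\kappa$, and sum over the at most $k\kappa$ choices of $(i,Q)$. The total is $\lesssim K$. This establishes (4) and (5).

**The coupling.** Scale $u$ down and $\delta$ up by the same factor $\lesssim1$, so that $\|u\|^2\le G_0$. On $\mathcal P$, let $\alpha$, $\alpha'$ and $\alpha''$ realize $G_0-\|u\|^2$, $Y$ and $G_1$, respectively.

By (4), the maps $(\alpha,u+\delta,\alpha')$ and $(\alpha'',\delta)$ realize the same form. So after padding, an orthogonal map $O$ takes the second to the first. Put $J_0=(\alpha,u,0)$ and $J_1=O(\alpha'',0)$. These realize $G_0$ and $G_1$ on $\mathcal P$, and by the triangle inequality
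$$\|(J_0-J_1)f\|^2\le4\,\mathrm{cost}(f).$$
Extend them to all functions by Observation 2.1. For an incident pair $W$, we have $G_\beta(s_W)\le\gamma$, because $\mathcal M$ is induced. So $\|(J_0-J_1)s_W\|^2\le4/K$ for these pairs as well.

Finally, consider the parity $\chi_W$ of $x$ on a set $W$ of slots. Given Bob's input, it equals $\pm\prod_{v\in W}(1-2s_v)$, with the sign determined by the parity of $x'$ on $W$. Averaging over $x'$ shows that $\Gamma$ is diagonal in this basis. Its diagonal entries are $\frac12\mathbb E\|(J_0-J_1)\chi_W\|^2$, and the random bijection makes $W$ a uniform vertex set of its size. By (5), the entries are $0$ for $|W|=0$, are $\lesssim K^{-2}$ for $|W|=1$, and are $\lesssim K^{-1}$ for $|W|=2$. All other entries are at most $2$. ∎

#### 4.4.3 The reduction

*Proof of Theorem 4.1(2).* Each group has one source, and each slot $v$ has two vertices $(v,0)$ and $(v,1)$. For each kept slot $v$, Alice joins $(v,x_v)$ to the source of its group. In each of his blocks, Bob places a copy of $E$ on the vertices $(v,x'_v)$.

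Triangles correspond to edges of $E$ whose two slots are active and kept. So there are none when $\beta=0$, and they are edge-disjoint when $\beta=1$.

Fix an absolute constant $c$ such that $\epsilon_1\le\ell^c/K^2$ and $\epsilon_2\le\ell^c/K$, and such that a block has at least $K/\ell^c$ triangles in expectation when $\beta=1$. Take $D\ge\max\{c,c/\eta\}$ and $\Delta=\min\{\Delta_V,(m/T)^4\}$. We may assume that $\Delta$ is large in terms of $D$, since otherwise part (1) gives the claim.

Choose the largest $\ell=2^h$ with $12K\ell^c\le\Delta^{1/4}$. Then $K\ell^c=\Omega(\Delta^{1/4})$ and $\ell\le\Delta^{1/(4D)}$. Set
$$n=K^3,\qquad g=\left\lfloor\frac m{12T\ell^c}\right\rfloor\ge K.$$

The graph has at most $2gnK+nK^2\le3gK^4\le m$ edges and at most $K^4\le\Delta_V$ triangles. By a Chernoff bound, when $\beta=1$ it has at least $K^4/(2\ell^c)$ triangles with probability $15/16$. Taking $\lfloor m/(3gK^4)\rfloor$ copies then gives at least $m/(12g\ell^c)\ge T$ triangles. By Theorem 4.4 and Lemma 4.7, the space is
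$$\Omega\left(\frac{gK^2}{\ell^c}\right)=\Omega\left(\frac mT\cdot\frac{\sqrt\Delta}{\ell^{4c}}\right)=\Omega\left(\frac mT\cdot\Delta^{1/2-\eta}\right).\qquad∎$$

### 4.5 Discussion: The Remaining Gap

In Section 4.4, only one of the $g$ sources lies in triangles. If all of them did, we could take $T$ close to $m$ and hope for a lower bound of $m^{2/5-o(1)}$ there. However, the neighborhoods of all the sources would then have to fit the same graph of Bob's. Together they would reveal his blocks to Alice, whereas Theorem 4.4 needs her input to be independent of the blocks. The stars of Section 4.3 preserve this independence, but they give only the exponent $1/3$.

## 5 Summary

Quantum memory does not give an exponential advantage for one-pass triangle counting in the range $T\le m/C$. When triangles are edge-disjoint, it gives a polynomial advantage exactly when $T$ is polynomially larger than $m^{4/5}$. Table 1 collects the bounds for this case.

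| | $T\le m^{2/3}$ | $m^{2/3}\le T\le m^{4/5}$ | $m^{4/5}\le T\le m/C$ |
|---|---|---|---|
| Classical complexity | $m/\sqrt T$ | $m/\sqrt T$ | $m/\sqrt T$ |
| Previous quantum upper bound | $m/\sqrt T$ | $m/\sqrt T$ | $\min\{m/\sqrt T,\ m^{8/5}/T^{6/5}\}$ |
| Quantum upper bound, with Theorem 3.1 | $m/\sqrt T$ | $m/\sqrt T$ | $m^{7/5}/T$ |
| Previous quantum lower bound | $m/T$ | $m/T$ | $m/T$ |
| Quantum lower bound, Theorem 4.1 | $m/\sqrt T$ | $m^{1-o(1)}/\sqrt T$ | $m^{4/3}/T+(m/T)^{3-o(1)}$ |

*Table 1: Space for $\Delta_E=1$ and unrestricted $\Delta_V$, omitting constant and logarithmic factors.*

We have not determined the exponent for $T>m^{4/5}$. In particular, at $T=\Theta(m)$ it is still open whether the $\tilde O(m^{2/5})$ bound of [Kal21] can be improved. Theorem 4.4 is not specific to triangles, and it may apply to other streaming problems whose classical lower bounds rest on Hidden Matching.
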